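\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[height=23cm,width=17cm,centering]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gL}{\Lambda}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\sc Derived equivalence classification of the cluster-tilted
algebras of all Dynkin types}
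\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We complete the derived equivalence classification of the cluster-tilted
algebras of Dynkin type. Type $A$ was settled by Buan and Vatne, and type $E$
by Bastian, Holm and Ladkani. In type $D$ the latter authors found standard
forms and conjectured that no two of them are derived equivalent. We prove
this conjecture in every rank, and we show that derived equivalence preserves
the Dynkin type. It follows that in type $D$, in contrast to types $A$ and
$E$, an algebra need not be derived equivalent to its opposite, and the
integral Euler form does not determine the derived category.
\end{abstract}

\section{Introduction}

\subsection{The problem}

The cluster-tilted algebras of Dynkin type are the connected
representation-finite ones, and each is determined by its
quiver~\cite{BMR}. Buan and Vatne~\cite{BV} showed that in type $A_n$ the
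derived equivalence class is determined by the number of triangles in the
quiver. Bastian, Holm and Ladkani~\cite{BHL13} showed that in type $E$ it is
determined by the \emph{associated polynomial}, which is $\det C$ times the
characteristic polynomial of $CC^{-T}$, where $C$ is the Cartan matrix.

For type $D_n$ the same authors~\cite{BHL14} reduced every algebra to a
standard form. They conjectured that distinct standard forms are never derived
equivalent, and verified this for $n\le14$. The difficulty is that a standard
form involves a cyclically ordered sequence, and that the available invariants
do not determine the cyclic order. In particular they could not separate
certain algebras of type $D_{15}$ from their opposites. The singularity
category, computed in~\cite{CGL}, does not depend on the cyclic order either.
In this paper we recover the cyclic order, with its orientation, from the
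derived category.

\subsection{Main results}

The standard forms are built from the following quivers with relations.

\begin{itemize}
\item An \emph{arm} of type $(s,t)$ is a path $y_0\to\dots\to y_r$, with
$r=s+t$, in which each of the last $t$ arrows is completed to a triangle
$y_{l-1}\to y_l\to g_l\to y_{l-1}$. Paths of length two inside a triangle are
zero. An arm is attached to a quiver by identifying $y_0$ with one of its
vertices, without new relations.

\item A \emph{cycle} is an oriented cycle of length $N\ge3$ whose paths of
length $N-1$ are zero.

\item The \emph{skeleton} with parameters $k,b\ge0$, where $m=3k+b\ge3$, has a
central cycle with arrows $i\to i+1$ for $i\in\bZ/m$, and $k+b$ \emph{spikes}
$i_j\to i_j+1\to c_j\to i_j$. The spikes $1,\dots,k$ are \emph{long}, meaning
$i_{j+1}=i_j+3$. The others are \emph{short}, meaning $i_{j+1}=i_j+1$. The
paths $(i_j,i_j+1,c_j)$ and $(c_j,i_j,i_j+1)$ are zero. The central path of
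length $m-1$ from $i+1$ to $i$ equals $(i_j+1,c_j,i_j)$ if $i=i_j$, and is zero
if $i$ is none of the $i_j$. For $(k,b)=(1,0)$ we call the skeleton the
\emph{diamond}.
\end{itemize}

By~\cite[Theorem~2.3]{BHL14}, every cluster-tilted algebra of type $D_n$ is
derived equivalent to one of the following \emph{standard forms} with $n$
vertices:
\begin{itemize}
\item[(a)] a path algebra of type $D_n$;
\item[(b)] the diamond, with one arm attached at an end of the arrow
$i_1\to i_1+1$;
\item[(c)] the cycle of length $4$, with one arm;
\item[(d$_1$)] the cycle of length $n$, for $n$ odd;
\item[(d$_2$)] a skeleton with $k=0$ and $b\ge3$, with one arm attached at
$c_1$;
\item[(d$_3$)] for $n>4$, a skeleton with $k\ge1$ and arms of types
$(s_1,t_1),\dots,(s_k,t_k)$ at $c_1,\dots,c_k$.
\end{itemize}
Arms of type $(0,0)$ are allowed. In (b) the choice of the end does not change
the derived equivalence class. In (d$_3$) neither does a rotation of the
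sequence $((s_j,t_j))_j$. Standard forms are taken up to these choices. In
types $A$ and $E$, standard forms are those of~\cite{BV,BHL13}.

\begin{thm*}
For cluster-tilted algebras $\gL$ and $\gL'$ of Dynkin type, the following are
equivalent:
\begin{enumerate}
\item[(i)] $\gL$ and $\gL'$ are derived equivalent;
\item[(ii)] $\gL$ and $\gL'$ have the same Dynkin type and the same standard
form.
\end{enumerate}
In particular, two standard forms in the family {\rm(d$_3$)} are derived
equivalent exactly when they have the same $k$ and $b$ and their sequences
$((s_j,t_j))_j$ differ by a rotation.
\end{thm*}

It is shown in~\cite[Section~2]{BHL14} that passing to the opposite algebra
reverses the sequence in (d$_3$) and fixes all other standard forms. The
sequence $((0,0),(1,0),(n-13,0))$ is not a rotation of its reverse for
$n\ge15$, and no such sequence exists with fewer vertices. This gives our first
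consequence.

\begin{cor}
A cluster-tilted algebra of type $D_n$ fails to be derived equivalent to its
opposite exactly when its standard form lies in {\rm(d$_3$)} and its sequence
is not a rotation of its reverse. Such algebras exist if and only if $n\ge15$.
\end{cor}

There are distinct standard forms of type $D_{15}$ with integrally equivalent
Cartan matrices; see \cite[Section~1.3]{BHL13} and \cite[Example~2.21]{BHL14}.
This gives the second.

\begin{cor}
There are cluster-tilted algebras of type $D_{15}$ which are not derived
equivalent although their Cartan matrices represent equivalent bilinear forms
over $\bZ$.
\end{cor}

\subsection{Comparison with earlier work}

The two corollaries answer, in the negative, both questions left open in the
table of \cite[Section~1.3]{BHL13}. The implication (ii)$\Rightarrow$(i) and
the classifications in types $A$ and $E$ are quoted from
\cite{BV,BHL13,BHL14}. What is new is (i)$\Rightarrow$(ii) in type $D$ and
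between different types.

We replace the Euler form by its graded version. That gradings pass through
derived equivalences is due to Rouquier~\cite{Rou}, and graded Cartan matrices
were used as derived invariants by Bessenrodt and Holm~\cite{BH}. In
Section~\ref{s:ingr} we present the graded Grothendieck group, together with
the Serre functor, by a word in two $2\times2$ matrices which spells out the
arms. In Section~\ref{s:word} we recover this word by a residue argument on
the spectral curve. The idea of recovering a periodic difference operator from
a line bundle on its spectral curve goes back to van Moerbeke and
Mumford~\cite{vMM}, though we use none of their results. Section~\ref{s:val}
supplies an extra argument for arms without triangles, and
Section~\ref{s:end} concludes.

In type $D$ our proof uses only the graded Euler form, except for standard
forms (d$_3$) with $k\ge2$, no triangles and
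$\gcd(k+b-1,\,k+1+\sum s_j)>1$. There we use the derived category itself, and
we do not know whether the form would suffice.

\section{Ingredients of the proof}\label{s:ingr}

We work over an algebraically closed field $K$. Cluster-tilted algebras of
Dynkin type are schurian~\cite{BMR}, and their injective modules have
projective dimension at most one~\cite{KR}. We write $P_i$, $I_i$, $S_i$ for
the indecomposable projective, injective and simple modules and for their
classes in Grothendieck groups. The module $P_i$ is spanned by the paths
starting at $i$.

\subsection{The graded Euler form as derived invariant}

Cycles and skeleta are called \emph{cells}. The \emph{size} $N$ of a cycle is
its length, and that of a skeleton is $3k+2b$. A cluster-tilted algebra of
Dynkin type is \emph{glued} if it is built from cells and single arrows by
attaching one piece at a time at a single vertex. All standard forms of type
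$D$ are glued.

For a glued algebra $\gL$ let $\Gamma$ be the free abelian group, written
multiplicatively, with one generator for each cell. Grade $\gL$ by $\Gamma$ so
that the chordless cycles of a cell have its generator as degree. In any
grading of $\gL$ with homogeneous vertex idempotents the arrows are
homogeneous, and the relations give each spike the degree of its central
cycle. So, up to shifts of the projectives, every such grading is induced by a
homomorphism defined on $\Gamma$.

Let $G$ and $G^*$ be the Grothendieck groups of perfect and of bounded
complexes of graded modules. They are free $\bZ[\Gamma]$-modules on the $P_i$
and on the $S_i$, and the \emph{graded Cartan matrix} is defined by
$P_i=\sum_jC_{ij}S_j$. The graded Euler form
\[
(X\mid Y)=\sum_{\gamma\in\Gamma,\;d\in\bZ}(-1)^d\dim\Hom(X,\gamma Y[d])\,\gamma
\]
on $G\times G^*$ is linear in $X$ and antilinear in $Y$ for the involution
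$\bar\gamma=\gamma^{-1}$.

We denote the generator belonging to a skeleton by $q$. We number its vertices
and spikes by all integers, so that adding $m$ to a central vertex, or $k+b$ to
the index of a spike, amounts to the degree shift $q$. Listing the nonzero
paths in a skeleton gives the following, where a term in brackets is present
only under the condition shown:
\begin{equation}\label{e:comp}
\begin{aligned}
P_i&=S_i+\dots+S_{i+m-2}+[S_{i+m-1}+S_{c_j}]_{i=i_j+1},&
P_{c_j}&=S_{c_j}+qS_{i_j}+[qS_{c_{j-1}}]_{j-1\text{ short}},\\
qI_i&=S_{i+2}+\dots+S_{i+m}+[S_{i+1}+S_{c_j}]_{i=i_j},&
I_{c_j}&=S_{c_j}+S_{i_j+1}+[q^{-1}S_{c_{j+1}}]_{j\text{ short}}.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:det}
For a glued algebra, $\det C=\prod(1+\gamma+\dots+\gamma^{N-2})$. The product
runs over the cells, with $\gamma$ the generator and $N$ the size of the cell.
\end{lemma}

\begin{proof}
If two algebras are glued at $c$, then $C_{cc}=1$ and $C_{ij}=C_{ic}C_{cj}$ for
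$i,j$ on different sides. The Schur complement of $C_{cc}$ is thus block
diagonal, so the determinant is multiplicative. For a single cell, $\det C$ is
a polynomial in the generator $q$ with constant term $1$. It therefore suffices
to show that the cokernel of $C$ is $\bZ[q^{\pm1}]/(1+\dots+q^{N-2})$.

The relations of the cokernel are generated by the $P_{c_j}$, the differences
$P_i-P_{i+1}$ and one central $P_i$. For a cycle the differences say
$S_i=qS_{i-1}$, and the claim follows. For a skeleton put $X_j=-S_{c_j}$.
By~\eqref{e:comp} the first two kinds of relations say
\begin{align*}
(S_{i_j+1},S_{i_j+2},S_{i_j+3})&=(1,q,q^2)X_j,&X_{j+1}&=q^3X_j&&(j\text{ long}),\\
S_{i_j+1}&=(1+q)X_j,&X_{j+1}&=q^2X_j&&(j\text{ short}).
\end{align*}
They leave one generator $X_1$ with $q^NX_1=qX_1$. The last relation is
$P_{i_1+1}=(q+\dots+q^{N-1})X_1$.
\end{proof}

Let $\bS=-\otimes^L_\gL D\gL$. It is an autoequivalence of $\cD^b(\gr\gL)$, it
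sends $P_i$ to $I_i$, and it preserves the Euler form.

\begin{prop}\label{p:graded}
Let $\gL$ and $\gL'$ be derived equivalent glued algebras. Then their cells
correspond under a size-preserving bijection. Identifying $\Gamma$ with
$\Gamma'$ by this bijection, there is an equivalence
$F:\cD^b(\gr\gL)\to\cD^b(\gr\gL')$ which preserves perfect complexes and
commutes with degree shifts and with $\bS$. In particular $F$ induces an
isometry $G\to G'$ commuting with $\bS$.
\end{prop}

\begin{proof}
Let $T$ be a tilting complex over $\gL$ with endomorphism algebra $\gL'$. We
recall why each indecomposable summand $(P^\bullet,\partial)$ of $T$ is
gradable; compare~\cite{Rou}. Grade the terms $P^d$ arbitrarily. The group
$H=\prod\Aut(P^d)$ and the torus $\bT=\Hom(\Gamma,K^*)$ act on the variety of
differentials on $P^\bullet$. Since $\Hom(T,T[1])=0$, the $H$-orbit of
$\partial$ is open, so it is stable under the connected group $\bT$. Hence the
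stabilizer of $\partial$ in $H\rtimes\bT$ maps onto $\bT$, and so does a maximal
torus $\bT_0$ of it. After conjugating, $\bT_0$ lies in the product of $\bT$ and
the diagonal torus of $H$. Then $\partial$ is homogeneous for a grading by the
character group of $\bT_0$, which contains $\Gamma$. By indecomposability only
one coset of $\Gamma$ occurs.

The endomorphism dg algebra of $T$ is now $\Gamma$-graded, and so is its
cohomology $\gL'$. The usual construction~\cite{Kel} gives a graded two-sided
tilting complex. The resulting equivalence commutes with degree shifts and with
$\bS$, as in~\cite{Ric}.

The grading of $\gL'$ is induced by some $\theta:\Gamma'\to\Gamma$. The Gram
matrices of the two Euler forms differ by a base change $U$ over $\bZ[\Gamma]$,
and $\det U\cdot\overline{\det U}=1$. So $\theta(\det C')=\det C$. By
Lemma~\ref{l:det} the support of $\det C$ generates $\Gamma$, so $\theta$ is
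onto. By symmetry the ranks are equal, so $\theta$ is bijective. The Newton
polytope of $\det C$ is a box whose edges at the origin are the
$\gamma^{N-2}$. Hence $\theta$ matches generators and sizes.
\end{proof}

\subsection{Arms}

Let $\nu$ be an indeterminate acting on $G$ as $\bS$, and put
$\bar\nu=\nu^{-1}$ and $v=-\nu^{-1}$. As a $\bZ[\Gamma][\nu^{\pm1}]$-module, $G$
has generators $P_i$ and one relation $\nu P_i=I_i$ at each vertex $i$, with
$I_i$ written in terms of projectives. The determinant of this presentation is
the characteristic polynomial $\chi$ of $\bS$.

Let $\gL$ be obtained from a cell $\gL^\circ$ by attaching arms of types
$(s_j,t_j)$ at distinct vertices $c_j$. Denote the generators belonging to
triangles by $u$, and put $\mu_j=v^{s_j+t_j}\prod(-u^{-1})$, the product being
taken over the triangles of the $j$-th arm.

\begin{lemma}\label{l:arm}
There are $D_j,Z_j\in G$ with $P_{c_j}=D_j+Z_j$ such that, for every vertex $i$
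of $\gL^\circ$,
\begin{equation}\label{e:glue}
I_i=\bS^\circ P_i-\sum_j\,[I_i^\circ:S_{c_j}]\,Z_j .
\end{equation}
Here $\bS^\circ P_i$ is the expression of $I^\circ_i$ in terms of projectives,
read in $G$, and the multiplicities are graded. With $w_j=I_{c_j}+Z_j$ we have
\begin{equation}\label{e:arm}
D_j=-v\mu_jw_j,\qquad(1+\nu)Z_j=(1-\mu_j)w_j .
\end{equation}
\end{lemma}

\begin{proof}
Consider one arm. If $y_{l-1}\to y_l$ lies in a triangle, call $l$
\emph{triangular}, give $g_l\to y_{l-1}$ the degree $u_l$, and put
$N_l=u_l^{-1}S_{g_l}$. Otherwise put $N_l=0$. Let
\[
Y_l=S_{y_l}+\dots+S_{y_r},\qquad Z^l=Y_l-N_l,\qquad Z^{r+1}=0,\qquad
D^l=P_{y_l}-Z^{l+1}.
\]
Set $Z=Z^1$ and $D=D^0$. Attaching the arm at $c$ adds $[P_i^\circ:S_c]Y_1$ to
$P_i^\circ$, and adds $[I_i^\circ:S_c]N_1$ to $I_i^\circ$. This
proves~\eqref{e:glue}. Listing paths in the arm gives $I_{y_l}=w-Z^{l+1}$ and
\[
Z^l=P_{y_l}\quad(l\text{ not triangular}),\qquad
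P_{g_l}=u_lD^{l-1},\quad I_{g_l}=D^l\quad(l\text{ triangular}).
\]
So the projectives of the arm, including $P_{y_0}$, may be replaced as
generators by the $D^l$ together with $P_{y_{l-1}}-P_{y_l}$ for triangular $l$.
The relations at the vertices of the arm become
\begin{equation}\label{e:armrel}
D^r=-vw,\qquad D^{l-1}=\mu^{(l)}D^l,\qquad
(1+\nu)(P_{y_{l-1}}-P_{y_l})=(\mu^{(l)}-1)D^l\quad(l\text{ triangular}),
\end{equation}
where $\mu^{(l)}=-u_l^{-1}v$ for triangular $l$ and $\mu^{(l)}=v$ otherwise.
This gives $D=-v\mu w$. Finally $(1+\nu)P_{y_0}=w+D$, so
$(1+\nu)Z=w-\nu D=(1-\mu)w$.
\end{proof}

By~\eqref{e:armrel}, eliminating the generators of an arm with $t$ triangles
contributes a unit times $(1+\nu)^t$ to $\chi$.

\subsection{Transfer matrices}\label{s:transfer}

Let $\gL$ be a standard form (d$_2$) or (d$_3$), with $t$ triangles in its arms.
Put $z=q\nu$, so that $q=-zv$. By~\eqref{e:comp} and~\eqref{e:glue},
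\begin{equation}\label{e:skel}
\begin{gathered}
zP_{i_j}=P_{i_j+1}-Z_j\quad(\text{all }j),\qquad
qw_j=D_{j+1}\quad(j\text{ short}),\\
w_j=P_{i_j+1}-P_{i_j+2},\qquad zP_{i_j+1}=P_{i_{j+1}},\qquad
zP_{i_j+2}=P_{i_{j+1}+1}-P_{c_{j+1}}\quad(j\text{ long}).
\end{gathered}
\end{equation}
Consider the column vectors $e_j=(P_{i_j+1},\,w_j)^T$ and
$\tilde e_j=(P_{i_j+1}-Z_j,\,-v^{-1}D_j)^T$, and the matrices
\[
A=\begin{pmatrix}1&0\\1-z&q\end{pmatrix},\qquad
B=\begin{pmatrix}1&v\\0&v\end{pmatrix},\qquad
B_j=\begin{pmatrix}1&\frac{\mu_j-1}{1+\nu}\\0&\mu_j\end{pmatrix}.
\]
Once $1+\nu$ is inverted, \eqref{e:arm} says $\tilde e_j=B_je_j$. Eliminating
$P_{i_j+2}$ and $P_{i_{j+1}}$ for long $j$ turns~\eqref{e:skel} into
\begin{equation}\label{e:step}
e_j=z^{-1}\tilde e_{j+1}\quad(j\text{ short}),\qquad
e_j=z^{-2}A\tilde e_{j+1}\quad(j\text{ long}).
\end{equation}
Going once around the central cycle, starting from $\tilde e=\tilde e_{k+1}$,
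leaves the two relations
\[
(\lambda-W)\tilde e=0,\qquad\lambda=z^{2k+b}/q,\qquad W=B_1A\,B_2A\cdots B_kA .
\]
In the case (d$_2$) we have $W=B_1$ instead. Consequently
\begin{equation}\label{e:chi}
\chi=\text{unit}\cdot(1+\nu)^t f,\qquad
f=\det(\lambda-W)=\lambda^2-\lambda\tr W+\det W .
\end{equation}

For the rest of this section assume $\kappa:=k+b-1\ge1$. Assign an integer
\emph{weight} $m_l\ge1$ to each triangle, and specialize $u_l$ to
$-v^{1-m_l}$. This respects the involution and lands in
$R=\bZ[z^{\pm1},v^{\pm1}]$. We then have $\mu_j=v^{\ell_j}$ and
$B_j=B^{\ell_j}$, where $\ell_j$ is $s_j$ plus the sum of the weights in the
$j$-th arm. Thus $W$ is a word with $k$ letters $A$ and $\ell=\sum\ell_j$
letters $B$, and
\[
\lambda=-z^{k+\kappa}/v,\qquad\delta:=\det W=q^kv^\ell .
\]

\begin{lemma}\label{l:M}
The quotient of $G\otimes R$ by its $(v-1)$-power torsion is the $R$-module $M$
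generated by the two entries of $\tilde e$ subject to $(\lambda-W)\tilde e=0$.
\end{lemma}

\begin{proof}
We have $1+\nu=(v-1)/v$. By~\eqref{e:armrel}, the elements
$P_{y_{l-1}}-P_{y_l}-(v+\dots+v^{m_l})D^l$ for triangular $l$ are killed by
$v-1$. Modulo these elements the eliminations above involve no denominators,
and they give $M$. The highest term of $f$ in $z$ is $\lambda^2$, so $f$ is
nonzero modulo $v-1$. Hence $\lambda-W$ is injective modulo $v-1$, and $M$ has
no $(v-1)$-torsion.
\end{proof}

For Puiseux series we write $a=O(a')$ if $\ord a\ge\ord a'$, $a=o(a')$ if
$\ord a>\ord a'$, and $a\sim a'$ if $a-a'=o(a')$.

\begin{lemma}\label{l:roots}
Over the complex Puiseux series in $z$, the polynomial $f$ has one root $v$ of
order $k+\kappa$, at which $\lambda\sim1$. Its other $k+\ell+1$ roots have order
$\kappa/(k+\ell+1)$, and there $\lambda\sim\delta$. If $k\ge1$, all roots are
simple.
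\end{lemma}

\begin{proof}
If $k=0$ then $f=(\lambda-1)(\lambda-\delta)$. Otherwise $\tr W$ is a
polynomial in $z,v$ with constant term $1$ and degree at most $k+\ell$ in $v$.
So the Newton polygon of $f$ has two edges, with edge polynomials
$\lambda^2-\lambda$ and $-\lambda+\delta$.
\end{proof}

\subsection{A pairing}

For $y\in G^*$ define a $\bZ[\Gamma]$-linear map on $G$ by
$\Phi_y(x)=((\nu-\bS)^{-1}x\mid y)$. Its values are rational functions of $\nu$
with denominator $\chi$, and
\begin{equation}\label{e:source}
\Phi_y(\bS x)=\nu\,\Phi_y(x)-(x\mid y).
\end{equation}
Hence $[x,y]=\chi\Phi_y(x)\bmod\chi$ is linear in $x$ and antilinear in $y$ over
$\bZ[\Gamma][\nu^{\pm1}]$. This is an analogue of the Blanchfield pairing of
knot theory. It is preserved by every isometry commuting with $\bS$.

Since $\bS$ is an isometry, $\bar\chi$ is a unit multiple of $\chi$, and so
$\bar f$ is a unit multiple of $f$. After specializing, $[\,,]$ induces a
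sesquilinear pairing on $M$ with values in $R[(v-1)^{-1}]/(f)$.

\begin{lemma}\label{l:pair}
Let $k\ge1$ and write $\tilde e=(\alpha,\beta)^T$. Then
\[
\begin{pmatrix}{[\alpha,\beta]}\\{[\beta,\beta]}\end{pmatrix}
=-\lambda\,\frac{\chi}{f}\,\adj(\lambda-W)\begin{pmatrix}v\\v-1\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Put $i=i_k$ and $y=P_{i+2}-P_{i+3}$. By~\eqref{e:skel} we have
$y=-z^{-1}D_{k+1}=(v/z)\beta$, and by~\eqref{e:comp} we have
$y=S_{i+2}-qS_{i+1}$. So by~\eqref{e:source} the values of $\Phi=\Phi_y$
satisfy all defining relations of $G$ except those at $i+1$ and $i+2$. These
two become
\[
z\Phi(P_{i+1})=\Phi(P_{i+3})-1,\qquad
z\Phi(P_{i+2})=\Phi(P_{i+4}-P_{c_{k+1}})+q .
\]
Let $\mathbf p=(\Phi(P_{i+4}-Z_{k+1}),\,-v^{-1}\Phi(D_{k+1}))^T$ and
$\mathbf r=(v,v-1)^T$. Since $A\mathbf r=v(1,1+q)^T$, the relation
\eqref{e:step} for $j=k$ is replaced by
\[
\Phi(e_k)=z^{-2}\bigl(A\mathbf p-z(1,1+q)^T\bigr)
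=z^{-2}A\bigl(\mathbf p-(z/v)\mathbf r\bigr).
\]
The other steps are unchanged, so
$\lambda\mathbf p=W(\mathbf p-(z/v)\mathbf r)$. Therefore
$\mathbf p=(z/v)\bigl(\mathbf r-\lambda(\lambda-W)^{-1}\mathbf r\bigr)$.
Multiply by $\chi$ and use $[x,y]=(z/v)[x,\beta]$.
\end{proof}

\section{Recovering the word}\label{s:word}

Let $\gL$ and $\gL'$ be standard forms (d$_3$) with the same $k\ge2$ and the
same $b$. Suppose that we are given an isometry $G\to G'$ as in
Proposition~\ref{p:graded}, and that corresponding triangles have equal
weights. Then $\ell=\ell'$, and we assume $\ell\ge1$. By Lemma~\ref{l:M} we
obtain an isomorphism $\varphi:M\to M'$ preserving $[\,,]$. We have
$\chi=\chi'$. Also $f=f'$, because these differ by a unit and both have
$\lambda^2$ as lowest term in $v$.

Extend the word $W=L_{k+\ell-1}\cdots L_1L_0$ periodically to letters $L_i$,
$i\in\bZ$. Note that $L_0=A$. Put $W_i=L_{i+k+\ell-1}\cdots L_i$. Define
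elements $\alpha_i,\beta_i\in M$ and monomials $\delta_i$ by
\[
(\alpha_0,\beta_0)=(\alpha,\beta),\quad
(\alpha_{i+1},\beta_{i+1})^T=L_i(\alpha_i,\beta_i)^T,\qquad
\delta_0=1,\quad\delta_{i+1}=\delta_i\det L_i .
\]
For each $i$, the module $M$ is presented by
$(\lambda-W_i)(\alpha_i,\beta_i)^T=0$.

\subsection{Places at infinity}

Each root in Lemma~\ref{l:roots} defines a homomorphism $\pi$ from $R/(f)$ to
the Puiseux field, with $\pi(z)=z$. We call $\pi$ a \emph{place} of type $1$ if
$\lambda\sim1$, and of type $2$ if $\lambda\sim\delta$. Composing with the
involution gives places $\bar\pi$ of types $\bar1$ and $\bar2$. At these, $z$
and $v$ have negative order, and again $\lambda\sim1$ and $\lambda\sim\delta$
respectively. Let $M_\pi$ be the scalar extension of $M$ along a place $\pi$.

\begin{lemma}\label{l:est}
Write $W_i=(W_{rs})$. Each $M_\pi$ is one-dimensional, and the following hold.
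\begin{enumerate}
\item[(a)] At places of types $1$ and $\bar1$, $\alpha_i$ spans $M_\pi$ and
$\alpha_i\sim\alpha_0$.
\item[(b)] At places of types $2$ and $\bar2$, $\beta_i$ spans $M_\pi$ and
$\beta_i\sim\delta_i\beta_0$. If $L_i=A$, then $\alpha_i=O(qv)\beta_i$ in type
$2$ and $\alpha_i=O(1)\beta_i$ in type $\bar2$.
\item[(c)] If $L_i=B$, then $W_{12}\sim v$ in type $1$ and $W_{12}=O(\delta)$ in
type $\bar1$. Moreover $\lambda-W_{11}\sim-1$ in type $2$ and
$\lambda-W_{11}\sim\delta$ in type $\bar2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In types $1$ and $2$, both letters have entries $O(1)$, upper left entry $1$,
and second column divisible by $v$. So $W_{11}\sim1$, $W_{21}=O(1)$ and
$W_{12},W_{22}=O(v)$. The second columns of $A$ and $B$ are $(0,q)^T$ and
$(v,v)^T$. Hence $W_{12}=O(qv)$ if $L_i=A$, and $W_{12}\sim v$ if $L_i=B$.

In types $\bar1$ and $\bar2$ we use
\[
A/q=\begin{pmatrix}q^{-1}&0\\q^{-1}+v^{-1}&1\end{pmatrix},\qquad
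B/v=\begin{pmatrix}v^{-1}&1\\0&1\end{pmatrix}.
\]
These give $W_{22}\sim\delta$, $W_{12}=O(\delta)$ and
$W_{11},W_{21}=O(\delta/v)$. If $L_i=B$ then $W_{21}=O(\delta/v^2)$. This
proves (c).

In types $1$ and $\bar1$ the relation $(\lambda-W_{22})\beta_i=W_{21}\alpha_i$
gives $\beta_i=O(1)\alpha_i$ and $\beta_i=O(v^{-1})\alpha_i$ respectively. In
both types it gives $v\beta_i=o(1)\alpha_i$ when $L_i=B$. As $\alpha_{i+1}$ is
$\alpha_i$ or $\alpha_i+v\beta_i$, (a) follows.

In types $2$ and $\bar2$ the relation $(\lambda-W_{11})\alpha_i=W_{12}\beta_i$
gives the bounds on $\alpha_i$ in (b). If $L_i=A$, they yield
$\beta_{i+1}=q\beta_i+(1-z)\alpha_i\sim q\beta_i$. If $L_i=B$, then
$\beta_{i+1}=v\beta_i$.
\end{proof}

Define nonzero scalars $c_\pi$ by $\varphi(\alpha_0)=c_\pi\alpha'_0$ in types
$1$ and $\bar1$, and by $\varphi(\beta_0)=c_\pi\beta'_0$ in types $2$ and
$\bar2$.

\begin{lemma}\label{l:conj}
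For every place $\pi$ we have $\ord c_\pi+\ord c_{\bar\pi}=0$.
\end{lemma}

\begin{proof}
The pairing $\pi([\,,])$ is bilinear on $M_\pi\times M_{\bar\pi}$, and $\varphi$
preserves it. So it suffices to show that $[\alpha_0,\alpha_0]$ in type $1$, and
$[\beta_0,\beta_0]$ in type $2$, are nonzero and have the same order for $\gL$
and $\gL'$.

Put $\rho=-\lambda\chi/f$. It is common to $\gL$ and $\gL'$, and nonzero at all
places. In type $2$, Lemma~\ref{l:pair} gives
\[
[\beta_0,\beta_0]=\rho\bigl(vW_{21}+(v-1)(\lambda-W_{11})\bigr)\sim\rho .
\]
In type $1$, since $L_0=A$, it gives
\[
[\alpha_0,\beta_0]=\rho\bigl(v(\lambda-W_{22})+(v-1)W_{12}\bigr)\sim\rho v .
\]
In type $\bar1$ we have $q\beta_0=\beta_1+(z-1)\alpha_0\sim z\alpha_0$, that is,
$\alpha_0\sim-v\beta_0$. Hence $[\alpha_0,\alpha_0]\sim-\rho$ in type $1$.
\end{proof}

\subsection{The residue argument}

\begin{lemma}\label{l:res}
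No $h\in R/(f)$ has order $0$ at the place of type $1$ while being $o(\delta)$
at all places of types $2$ and $\bar1$, and $o(\delta^2)$ at all places of type
$\bar2$.
\end{lemma}

\begin{proof}
Lift $h$ to $R$ and let $T(z)$ be the sum of $h/(v\,\partial_vf)$ over the roots
$v$ of $f$. This is minus the sum of the residues of $h\,dv/(vf)$ at $v=0$ and
$v=\infty$. The extreme coefficients of $f$ in $v$ are monomials, so $T$ is a
Laurent polynomial in $z$.

In types $1$, $2$, $\bar1$, $\bar2$ the dominant terms of $f$ are
\[
\lambda^2-\lambda,\qquad\delta-\lambda,\qquad\delta-\lambda\delta,\qquad
\lambda^2-\lambda\delta .
\]
Applying $v\,\partial_v$ shows that $v\,\partial_vf$ has the order of $1$,
$\delta$, $\delta$, $\delta^2$ respectively. Now $T(z)$ is the sum over the
places of types $1$ and $2$, so it has order exactly $0$. And $T(z^{-1})$ is the
sum over the places of types $\bar1$ and $\bar2$, so it has positive order. No
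Laurent polynomial has both properties.
\end{proof}

Call $\varphi$ \emph{balanced} if $\ord c_\pi$ is the same for all places $\pi$
of type $2$.

\begin{prop}\label{p:word}
If $\varphi$ is balanced, then $(\ell'_1,\dots,\ell'_k)$ is a rotation of
$(\ell_1,\dots,\ell_k)$.
\end{prop}

\begin{proof}
The root of type $1$ is a Laurent series in $z$. Multiplying $\varphi$ by a
power of $z$ preserves the pairing, so we may assume $\ord c_\pi=0$ in type $1$.
By Lemma~\ref{l:conj} the same holds in type $\bar1$, and there is a number
$\eta$ with $\ord c_\pi=\eta$ in type $2$ and $\ord c_\pi=-\eta$ in type
$\bar2$.

Let $a_i$ be the order of $\delta_i$ in type $2$. Label the open interval
$J_i=(a_i,a_{i+1})$ by the letter $L_i$. These intervals tile the real line.
Their lengths are the orders of $q$ (for $A$) and of $v$ (for $B$) in type $2$.
Define $a'_i$ and $J'_i$ likewise.

Suppose that $L_i=A$, that $L'_j=B$, and that $\eta+J_i$ meets $J'_j$. Write
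$W'_j=(W'_{rs})$. The second column of $\adj(\lambda-W'_j)$ defines an
$R$-linear map $\psi:M'\to R/(f)$ with
\[
\psi(\alpha'_j)=W'_{12},\qquad\psi(\beta'_j)=\lambda-W'_{11}.
\]
We estimate $h=\lambda v^{-1}\psi(\varphi(\alpha_i))$ by Lemma~\ref{l:est}. In
types $1$ and $\bar1$, $\varphi(\alpha_i)$ is a multiple of $\alpha'_j$ by a
scalar of order $0$. So $h$ has order $0$ in type $1$, and
$h=O(\delta/v)=o(\delta)$ in type $\bar1$. In the other two types we compare
$\varphi(\alpha_i)$ with $\beta'_j$ and obtain
\begin{align*}
\text{type }2:&& h&=O(\delta\,c_\pi\,q\,\delta_i/\delta'_j),&
\ord(h/\delta)&\ge\eta+a_{i+1}-a'_j>0,\\
\text{type }\bar2:&& h&=O(\delta^2c_\pi\,v^{-1}\delta_i/\delta'_j),&
\ord(h/\delta^2)&\ge a'_{j+1}-\eta-a_i>0 .
\end{align*}
This contradicts Lemma~\ref{l:res}.

Applying the same argument to $\varphi^{-1}$, we see that $\eta+J_i$ never meets
an interval $J'_j$ with a different label. So translation by $\eta$ carries the
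maximal runs of each letter in the first tiling onto those in the second. The
length of a run determines its number of letters. Hence $W$ and $W'$ agree as
cyclic words.
\end{proof}

\begin{lemma}\label{l:gcd}
If $\gcd(\kappa,k+\ell+1)=1$, then $\varphi$ is balanced.
\end{lemma}

\begin{proof}
The $k+\ell+1$ roots of type $2$ then have an order with exact denominator
$k+\ell+1$, so they are conjugate over $\mathbb C((z))$. Hence the corresponding
$c_\pi$ are conjugate too.
\end{proof}

\section{Arms without triangles}\label{s:val}

When there are triangles, the weights can be chosen so that Lemma~\ref{l:gcd}
applies. In this section there are none, so $\Gamma=\langle q\rangle$ and
$G=M$. We keep the hypotheses of Section~\ref{s:word} and prove the following.

\begin{prop}\label{p:bal}
If $\varphi$ is induced by an equivalence $F$ as in
Proposition~\ref{p:graded}, then $\varphi$ is balanced.
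\end{prop}

Put $Q=\kappa+k+\ell+1$ and $V=\bS^{-1}[1]$, so that $V$ acts on classes as $v$.
A \emph{valuation} is a function $\omega$ from the objects of $\cD^b(\gr\gL)$ to
$\mathbb R\cup\{\infty\}$, not identically $\infty$, such that $\omega(0)=\infty$,
\[
\omega(Y[1])=\omega(Y),\qquad\omega(qY)=\omega(Y)+Q,\qquad
\omega(VY)=\omega(Y)+\kappa,
\]
and $\omega(Y)\ge\min(\omega(Y'),\omega(Y''))$ for every triangle
$Y'\to Y\to Y''\to Y'[1]$. It is \emph{additive} if equality holds for direct
sums.

Let $\pi$ be a place of type $2$. As $\pi(\det C)\ne0$, each object $Y$ has a
class in the line $M_\pi$. Choosing a basis vector of this line and taking
$(k+\ell+1)\ord$ of the coordinate defines a valuation $\omega_\pi$, unique up
to an additive constant. We compare these with an additive valuation, which
will turn out to be unique up to a constant as well.

\subsection{A degree function on the simple modules}

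From now on a \emph{vertex} means a degree shift of a vertex of the quiver.
Write $y_{j,l}$ for the vertices of the $j$-th arm, with $y_{j,0}=c_j$, and omit
$P_{y_{j,l}}$ when $l>s_j$. By Lemma~\ref{l:arm} and~\eqref{e:skel},
\begin{gather*}
qI_{i_j}=P_{i_j+1}-P_{y_{j,1}}\quad(\text{all }j),\qquad
qI_{c_j}=P_{c_{j+1}}-P_{y_{j+1,1}}\quad(j\text{ short}),\\
I_{y_{j,l}}=P_{i_j+1}-P_{i_j+2}-P_{y_{j,l+1}},\quad qI_{i_j+1}=P_{i_{j+1}},\quad
qI_{i_j+2}=P_{i_{j+1}+1}-P_{c_{j+1}}\quad(j\text{ long}).
\end{gather*}
These injectives have simple tops and projective dimension at most one, so the
formulas display their minimal projective resolutions. Write $x\lk x'$ if
$P_{x'}$ occurs in the resolution of $I_x$. Since
$\Hom(P_x,\bS^{-1}S_{x'}[d])=\Hom(I_x,S_{x'}[d])$, the composition factors of
$H^*(VS_{x'})$ are the $S_x$ with $x\lk x'$.

The links
\[
c_j\lk y_{j,1}\lk\dots\lk y_{j,s_j}\lk i_j+2\lk q^{-1}c_{j+1}\quad(j\text{ long}),
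\qquad c_j\lk q^{-1}c_{j+1}\quad(j\text{ short}),
\]
their shifts, and the vertices on them are called \emph{critical}. Up to shift
they form a single cycle of length $Q$, which leads from $x$ to $q^{-\kappa}x$.
So there is an integer-valued function $\sigma$ on the critical vertices with
$\sigma(qx)=\sigma(x)+Q$, and with $\sigma(x)=\sigma(x')+\kappa$ for critical
links $x\lk x'$.

Choose numbers $\eps_j\in(0,1)$, periodic in $j$, with $\eps_j>\eps_{j+1}$ for
short $j$. Extend $\sigma$ to all vertices by
\[
\sigma(i_j)=\sigma(c_j)-Q+\eps_j,\qquad
\sigma(i_j+1)=\sigma(i_j+2)-\tfrac12\quad(j\text{ long}).
\]
For the non-critical links $x\lk x'$, the excess $\sigma(x)-\sigma(x')-\kappa$
is as follows.
\[
\begin{array}{l|l}
y_{j,l}\lk i_j+2\quad(l<s_j)&(s_j-l)\kappa\\
y_{j,l}\lk i_j+1&(s_j-l)\kappa+\frac12\\
c_j\lk q^{-1}y_{j+1,1}&\kappa\\
i_j\lk q^{-1}y_{j,1}&\eps_j\\
i_j\lk q^{-1}(i_j+1)&s_j\kappa+\frac12+\eps_j\ \ (j\text{ long}),\qquad
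\eps_j-\eps_{j+1}\ \ (j\text{ short})\\
i_j+1\lk q^{-1}i_{j+1}&Q-\frac12-\eps_{j+1}\\
i_j+2\lk q^{-1}(i_{j+1}+1)&(s_{j+1}+1)\kappa+\frac12\ \ (j+1\text{ long}),\qquad
\kappa-\eps_{j+2}\ \ (j+1\text{ short})
\end{array}
\]
Every excess is positive. For a complex $Y$ let $\sigma(Y)$ be the minimum of
$\sigma$ on the composition factors of $H^*(Y)$. Then
$\sigma(VY)\ge\sigma(Y)+\kappa$.

Call a valuation $\omega$ \emph{normalized} if
$\min_x(\omega(S_x)-\sigma(x))=0$. This can always be arranged by adding a
constant, and it implies $\omega\ge\sigma$.

\begin{lemma}\label{l:crit}
If $\omega$ is normalized, then $\omega(S_x)=\sigma(x)$ exactly for the critical
vertices $x$.
\end{lemma}

\begin{proof}
Suppose $\omega(S_{x'})=\sigma(x')$. Then $\omega(VS_{x'})=\sigma(x')+\kappa$, so
some link $x\lk x'$ has $\omega(S_x)\le\sigma(x')+\kappa$. This link has excess
zero, so it is critical, and $\omega(S_x)=\sigma(x)$. Repeating the argument
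runs through the whole critical cycle.
\end{proof}

\subsection{Uniqueness of the additive valuation}

\begin{lemma}\label{l:unique}
There is a unique normalized additive valuation $\omega_0$. Every normalized
valuation $\omega$ satisfies $\omega\ge\omega_0$.
\end{lemma}

\begin{proof}
Let $\omega_0(Y)$ be the limit of the non-decreasing sequence
$\sigma(V^pY)-p\kappa$ as $p\to\infty$. For normalized $\omega$ we have
$\omega(Y)=\omega(V^pY)-p\kappa\ge\sigma(V^pY)-p\kappa$, so
$\omega\ge\omega_0\ge\sigma$. Normalized valuations exist, for instance the
$\omega_\pi$. Hence $\omega_0$ is a normalized additive valuation.

For a critical vertex $x$ define a complex $E_x$ of projectives, with $P_x$ in
degree $0$, by
\[
E_{y_{j,l}}=(P_{y_{j,l+1}}\to P_{y_{j,l}}),\qquad
E_{i_j+2}=(P_{i_j+3}\to P_{i_j+2}).
\]
The left term, if present, belongs to a vertex with $\sigma<\sigma(x)$. The
cohomology contains $S_x$ once. By~\eqref{e:comp} its only other composition
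factors are these:
\begin{itemize}
\item for $x=c_j$, the module $qS_{i_j}$, and also $qS_{c_{j-1}}$ if $j-1$ is
short;
\item for $x=i_j+2$, the module $qS_{i_j+1}$.
\end{itemize}
All of them have $\sigma>\sigma(x)$. By Lemma~\ref{l:crit} it follows that
$\omega(E_x)=\sigma(x)$ for every normalized $\omega$.

Now let $\omega$ be normalized and additive, and let $\omega_0(Y)$ be finite.
The values of $\sigma$ form a discrete set. After replacing $Y$ by some $V^pY$
we may therefore assume $\sigma(Y)=\omega_0(Y)=a$. For critical $x$ with
$\sigma(x)=a$, the left term of $E_x$ has no maps to any shift of $Y$. Thus
$\Hom(E_x,Y[d])=\Hom(P_x,Y[d])$ for all $d$. Form the evaluation triangle
\[
E=\bigoplus_{x,d}E_x[-d]\otimes\Hom(P_x,Y[d])\longrightarrow Y\longrightarrow Y'
\longrightarrow E[1],
\]
where $x$ runs over the critical vertices with $\sigma(x)=a$. Then
$\sigma(Y')\ge a$, and $H^*(Y')$ has no critical factor with $\sigma=a$. By
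Lemma~\ref{l:crit}, both $\omega(Y')$ and $\omega_0(Y')$ exceed $a$. In
particular $E\ne0$. Additivity gives $\omega(E)=a$, and hence $\omega(Y)=a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bal}]
The valuation $\omega'_0\circ F$ is additive, so it equals $\omega_0+c$ for a
constant $c$. For a place $\pi$ of type $2$, normalize $\omega_\pi$ and
$\omega'_\pi$. Since $M_\pi$ is a line, $\omega'_\pi\circ F=\omega_\pi+n_\pi$ for
a constant $n_\pi$.

Let $S$ and $S'$ be critical simple modules over $\gL$ and $\gL'$. Evaluating
$\omega'_\pi\ge\omega'_0$ at $FS$ gives $n_\pi\ge c$. Evaluating
$\omega_\pi\ge\omega_0$ at $F^{-1}S'$ gives $n_\pi\le c$. So $n_\pi=c$ for all
$\pi$ of type $2$.

Finally, take for $S$ the simple projective at the end of a nontrivial arm. It
is critical, and its class $-vw_j$ is a signed monomial times some $\beta_i$. By
Lemmas~\ref{l:est}(b) and~\ref{l:crit}, the value of $\omega_\pi$ on the class
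$\beta_0$ does not depend on $\pi$. The same holds for $\omega'_\pi$ and
$\beta'_0$. Hence $(k+\ell+1)\ord c_\pi-n_\pi$ is independent of $\pi$, and so is
$\ord c_\pi$.
\end{proof}

\section{Putting the pieces together}\label{s:end}

By \cite{BV,BHL13,BHL14} it remains to prove (i)$\Rightarrow$(ii) when both
algebras have type $D$, and to separate the Dynkin types.

\subsection{Type $D$}

Let $\gL$ and $\gL'$ be derived equivalent standard forms of type $D_n$. Steps
\ref{st:1} and \ref{st:2} separate families that are largely separated already
in~\cite{BHL14}.

\begin{step}[Cells]\label{st:1}
Only the family (a) has no cells. Every other standard form has a central cell,
of size $N$ say, and $t$ triangles in its arms. By Proposition~\ref{p:graded},
$N$ and $t$ agree for $\gL$ and $\gL'$.

The value $N=4$ occurs only in (c). In (d$_1$) the size $N=n$ is odd, whereas
$N$ is even in (d$_2$) and $N<n$ in (d$_3$). So these two families are separated
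from the rest. If there is only one arm, then $n$, $t$ and the central cell
determine its type.
\end{step}

\begin{step}[The case $N=3$]\label{st:2}
We have to separate (b) from (d$_3$) with $(k,b)=(1,0)$, both with an arm of
the same type $(s,t)$, where $r=s+t\ge1$. Forget the grading, and put $x=\nu$
and $\epsilon=(-1)^s$, so that $\mu=\epsilon x^{-r}$.

In (b), let $c$ be the vertex carrying the arm and $c^\circ$ the other end of
the arrow $i_1\to i_1+1$. Lemma~\ref{l:arm} gives $w=P_{c^\circ}$ and
$xP_{c^\circ}=D$, so $(x^2-\mu)P_{c^\circ}=0$. The two remaining vertices
contribute $x^2-1$. The same computation applies to (c), with $c^\circ$ opposite
to $c$. So in both families
\begin{equation}\label{e:bc}
\chi=(x+1)^t(x^2-1)(x^{r+2}-\epsilon).
\end{equation}
For (d$_3$) with $(k,b)=(1,0)$, formula~\eqref{e:chi} gives
\[
\chi=(x+1)^{t-1}(x-1)\bigl(x^{r+4}+2x^{r+3}-\epsilon(2x+1)\bigr).
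\]
The difference is $(x+1)^{t-1}(x-1)(x^{r+2}-\epsilon x^2)$, which is nonzero.
\end{step}

\begin{step}[The parameters $k$ and $b$]
Let both algebras be in (d$_2$) or (d$_3$), with $N\ge5$. Then $\kappa\ge1$, and
the bijection of cells matches the skeleta. Give all triangles weight $1$.
By~\eqref{e:chi}, $f$ and $f'$ differ by a unit. By Lemma~\ref{l:roots} the
largest order of a root of $f$ is $2k+b-1$. Together with $N=3k+2b$ this
determines $k$ and $b$, and then $n$ and $t$ determine $\sum s_j$. This settles
the case $k\le1$, and the case in which all arms are trivial.
\end{step}

\begin{step}[The cyclic order]
Let $k\ge2$ and suppose that some arm is nontrivial. If $t=0$, then
$\ell_j=s_j$, and Propositions~\ref{p:bal} and~\ref{p:word} finish the proof.

If $t\ge1$, choose the weights so that $m_l>n+m_1+\dots+m_{l-1}$ for all $l$.
Increase $m_t$ until $\gcd(\kappa,k+\ell+1)=1$. By Lemma~\ref{l:gcd} and
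Proposition~\ref{p:word}, the sequences $(\ell_j)$ and $(\ell'_j)$ differ by a
rotation. With these weights, $\ell_j$ determines both $s_j$ and the set of
triangles in the $j$-th arm. So $((s_j,t_j))_j$ and $((s'_j,t'_j))_j$ differ by
a rotation. \qed
\end{step}

\subsection{Different Dynkin types}

A cluster-tilted algebra of Dynkin type is gentle if and only if it has type
$A$~\cite{ABCP}, and the class of gentle algebras is closed under derived
equivalence~\cite{SZ}. So it remains to compare $D_n$ with $E_n$ for $n=6,7,8$.

Every associated polynomial of type $D$ vanishes at $x=1$. This is clear for
(a) and (d$_1$), and it follows from~\eqref{e:bc} for (b) and (c). For (d$_2$)
and (d$_3$), at $q=\nu=1$ we have $\lambda=1$ and $A=1$, so $W$ is triangular
with an eigenvalue $1$. None of the polynomials of types $E_6$ and $E_8$ listed
in \cite[Section~1.2]{BHL13} vanishes at $1$.

For the ten standard forms of type $D_7$, Lemma~\ref{l:det},
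\eqref{e:chi} and~\eqref{e:bc} give the following associated polynomials.
\[
\begin{array}{ll}
\text{(a)}&(x-1)(x^6+1)\\
\text{(b)}&2(x^2-1)(x^5+1),\qquad4(x+1)(x^2-1)(x^4+1)\\
\text{(c)}&3(x^2-1)(x^5+1),\qquad6(x+1)(x^2-1)(x^4+1)\\
\text{(d$_1$), (d$_2$)}&6(x^7-1),\qquad5(x^3-1)(x^4+1)\\
\text{(d$_3$)}&2(x^7-2x^5+2x^4-2x^3+2x^2-1),\quad4(x^7+x^6-2x^5+2x^2-x-1),\quad
4(x^7-2x^4+2x^3-1)
\end{array}
\]
Exactly one of them occurs in the list for $E_7$ in~\cite{BHL13}, namely
$4(x+1)(x^2-1)(x^4+1)$. It belongs to the form (b) with an arm of type $(1,1)$.
The grading resolves this coincidence.

Label the diamond by $0\to1\to2\to0$ and $1\to c\to0$, and put the degree $q$ on
the arrow $0\to1$. In the form (b), the class $P_2-P_c$ is fixed by $\bS$, so
the graded polynomial $\chi$ vanishes at $\nu=1$.

Now attach to the diamond a triangle at $1$ and an arm of type $(1,0)$ at $c$.
Mutating at $0$ and at the vertex $g_1$ of the triangle gives an orientation of
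$E_7$, so this is a glued algebra of type $E_7$. Lemma~\ref{l:arm} gives
\[
P_0=qu\nu^2D_1,\qquad\nu P_0=D_1-\nu^{-1}w_c,\qquad P_2=D_1-w_c,\qquad
\nu P_2=D_1-(\nu^{-1}-\nu^{-2})w_c ,
\]
and therefore
\[
\chi=\text{unit}\cdot(\nu+1)\bigl((qu\nu^3-1)(\nu^3-\nu+1)+\nu^2-\nu\bigr).
\]
At $q=u=1$ this is $(\nu+1)(\nu^2-1)(\nu^4+1)$, and the Cartan determinant is
$4$. By~\cite{BHL13}, this algebra thus represents the class of type $E_7$ in
question. At $\nu=1$, however, $\chi$ is a unit times $2(qu-1)\ne0$. By
Proposition~\ref{p:graded} the two algebras are not derived equivalent. This
completes the proof of the theorem. \qed

\end{document}
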